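\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gb}{\mathfrak b_\lambda}
\newcommand{\gd}{\mathfrak d_\lambda}
\newcommand{\cov}{\mathrm{cov}_\lambda(\mathrm{meagre})}
\newcommand{\non}{\mathrm{non}_\lambda(\mathrm{meagre})}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\ell g}
\newcommand{\rest}{{\restriction}}
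\newcommand{\cat}{{}^\frown}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\gA}{\mathfrak A}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[On CON($\mathfrak b_\lambda>\mathrm{cov}_\lambda$(meagre))]{On CON($\mathfrak b_\lambda>\mathrm{cov}_\lambda$(meagre)) and the strength of $\mathfrak d_\lambda>\mathrm{cov}_\lambda$(meagre)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah forced $\cov<\gd$ starting from a supercompact $\lambda$. We obtain all of his values from a strongly unfoldable $\lambda$, a hypothesis compatible with $V=L$, and we also get $\gb<\non$. We prove that $\cov<\gb$ is consistent with $\lambda$ supercompact. Lastly, an inaccessible does not suffice: if $\lambda$ is inaccessible and $\cov<\gd$, then $\lambda$ is Mahlo in $L$. This answers two problems of Shelah and a question of Brendle, Brooke-Taylor, Friedman and Montoya.
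\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The cardinal characteristics of the continuum have natural versions at an uncountable regular cardinal; see Landver \cite{La} and Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM}. Throughout this paper $\lambda$ is strongly inaccessible, and we study four of them.

\begin{definition}
For $f,g\in{}^\lambda\lambda$ let $f\le^*g$ mean that $f(\ve)\le g(\ve)$ for all large enough $\ve<\lambda$.
\begin{enumerate}
\item[(a)] $\gb$ and $\gd$ are the least sizes of an unbounded and of a cofinal subset of $({}^\lambda\lambda,\le^*)$, respectively.
\item[(b)] The basic open subsets of ${}^\lambda2$ are $\{x:\sigma\triangleleft x\}$ for $\sigma\in{}^{\lambda>}2$. A set is \emph{meagre} when it is a union of $\lambda$ nowhere dense sets.
\item[(c)] $\cov$ is the least number of meagre sets covering ${}^\lambda2$, and $\non$ is the least size of a non-meagre set.
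\end{enumerate}
\end{definition}

All four are $\ge\lambda^+$, and $\gb\le\non$ and $\cov\le\gd$; see \cite{BBFM}. The difficulty is to make these two inequalities strict. This is easy if we drop inaccessibility and allow $2^{<\lambda}>\lambda$; see \cite{La}, \cite{BBFM}. For inaccessible $\lambda$ the only separation known to us is Shelah's \cite[Theorem 2.1]{Sh945}. It says that if $\lambda$ is supercompact and $\lambda<\kappa=\cf\kappa<\mu=\cf\mu=\mu^\lambda$, then one can force $\cov=\kappa$ and $\gd=\mu$ with $\lambda$ remaining supercompact. Its proof relies on the corrected iterations of \cite{Sh1126}. The following were left open.

\begin{problem}\label{prob}\
\begin{enumerate}
\item (\cite[Problem 0.4]{Sh945}) Is inaccessibility enough for that theorem?
\item (\cite[Problem 0.5(1)]{Sh945}) Is $\cov<\gb$ consistent?
\item (\cite[Question 20]{BBFM}) Is $\gb<\non$ consistent?
\end{enumerate}
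\end{problem}

We answer all three.

\begin{enumerate}
\item[(A)] (Theorem \ref{A}) If $\lambda$ is strongly unfoldable and $\lambda<\kappa=\cf\kappa\le\mu=\mu^\lambda$, then one can force
\[\gb=\lambda^+,\qquad \cov=\non=\kappa,\qquad \gd=\mu.\]
\item[(B)] (Theorem \ref{B}) If $\lambda$ is supercompact and $\lambda<\kappa=\cf\kappa\le\mu=\cf\mu=\mu^\lambda$, then one can force
\[\cov=\lambda^+,\qquad \gb=\gd=\kappa,\qquad \non=\mu.\]
When $\kappa=\mu=\mu^{<\mu}$ we can keep $\lambda$ supercompact.
\item[(C)] (Theorem \ref{C}) If $\lambda$ is not Mahlo in $L$, then $\cov=\gd$.
\end{enumerate}

In (A) and (B), $\lambda$ stays inaccessible. Strongly unfoldable cardinals relativize to $L$ \cite{Vi}, and for $\mu=\lambda^{++}$ a totally indescribable cardinal is enough (Remark \ref{indes}). So the consistency strength of $\cov<\gd$ at an inaccessible lies between a Mahlo and a totally indescribable cardinal. We do not determine it exactly. Also, in (A) we do not show that a supercompact $\lambda$ remains supercompact, and in (B) we get only the value $\lambda^+$ for $\cov$.

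The proof of (A) takes three ideas from \cite{Sh945} and \cite{Sh1126}. One passes to the sub-forcing generated by some of the generics of a long iteration, one provides many interchangeable side coordinates, and one uses a scattered subsequence of the generics added at a reflection point. What is new is that we do not need \emph{every} subsequence to be generic for the same forcing. A counting of types gives one subsequence with enough copies, and then small models suffice. The compactness property we prove is modelled on Miller's argument for eventually different forcing \cite{Mi}; see also Mej\'ia \cite{Me}.

The model for (B) is a Radin extension \cite{Ra} of the kind in which Woodin refuted $\diamondsuit_\lambda$. We use Ben-Neria's description of its clubs \cite{BN}. Related computations in such extensions appear in Ben-Neria--Garti \cite{BG} and Ben-Neria--Zhang \cite{BZ1}, \cite{BZ2}. The proof of (C) uses the usual fine structural scales (see e.g.\ \cite{AB}). It is akin to the lower bounds of Jensen and Zeman for the failure of diamond at a Mahlo cardinal \cite{Ze}.

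As in \cite{Sh945}, $p\le q$ means that $q$ is the stronger condition, and $\triangleleft$ denotes initial segment. For a set of ordinals $C$, $\acc(C)$ is the set of its limit points below $\sup C$.

\section{Preliminaries}

\begin{fact}[Landver \cite{La}]\label{landver}
$\cov$ is the least size of a family $\cF\subseteq{}^\lambda\lambda$ such that every $x\in{}^\lambda\lambda$ is eventually different from some member of $\cF$.
\end{fact}

\begin{claim}\label{prod}
Let $C\subseteq\lambda$ be unbounded and let $\theta_\alpha<\lambda$ be a limit ordinal for $\alpha\in C$. Order $\prod_{\alpha\in C}\theta_\alpha$ by eventual strict domination. Then $\cov$ is at most the size of any dominating subset, and $\non$ is at least the minimal size of an unbounded subset.
\end{claim}

\begin{proof}
Fix an increasing sequence of disjoint intervals $I_\alpha\subseteq\lambda$ of order type $\theta_\alpha$. For $x\in{}^\lambda2$ let $\hat x(\alpha)$ be the position of the first $1$ of $x$ within $I_\alpha$, or $0$ if there is none. For $h$ in the product and $\beta<\lambda$, the set $\{x:\hat x(\alpha)<h(\alpha)\text{ for all }\alpha\in C\setminus\beta\}$ is nowhere dense. Hence $\{x:h\text{ dominates }\hat x\}$ is meagre, and both assertions follow.
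\end{proof}

We use strong unfoldability only through the following characterization.

\begin{fact}[L\"ucke {\cite[Theorem 1.3, Lemma 2.1]{Lu}}]\label{lucke}
If $\lambda$ is strongly unfoldable, $\chi>\lambda$ is a cardinal and $z\in\cH(\chi)$, then there are cardinals $\alpha<\bar\chi<\lambda$, a model $Y_0\prec\cH(\bar\chi)$ with $\alpha+1\subseteq Y_0$, and an elementary $j:Y_0\to\cH(\chi)$ such that $j\rest\alpha=\mathrm{id}$, $j(\alpha)=\lambda$ and $z\in\operatorname{ran}j$.
\end{fact}

If $\chi$ is regular we may take $\bar\chi$ regular: apply the fact to a larger cardinal with $\cH(\chi)$ as a further parameter, and restrict $j$.

Next we define the iteration. At each level it adds $\mu$ generics, side by side, for the bounded Hechler forcing of \cite{Sh945}.

\begin{definition}\label{defB}
Let $\bar\theta=\langle\theta_\ve:\ve<\lambda\rangle$ be a non-decreasing sequence of infinite regular cardinals with $\ve<\theta_\ve<\lambda$. Let $\mu=\mu^\lambda$ and $\Theta=(2^\mu)^+$. Write $\Pi_\alpha=\prod_{\ve<\alpha}\theta_\ve$. A \emph{coordinate} is a pair $y=(\zeta,k)\in\Theta\times\mu$, and $\lev(y)=\zeta$. We define $\bbB_\zeta$ by induction on $\zeta\le\Theta$, and put $\bbB=\bbB(\lambda,\bar\theta,\mu)=\bbB_\Theta$.
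\begin{enumerate}
\item[(A)] $p\in\bbB_\zeta$ iff $p$ is a function, $\dom p\in[\zeta\times\mu]^{<\lambda}$, and $p(y)=(\sigma^p_y,\dot f^p_y)$, where:
\begin{enumerate}
\item[(a)] $\sigma^p_y\in\bigcup_{\ell<\lambda}\Pi_\ell$; this is the \emph{trunk}, and it is not a name;
\item[(b)] $\dot f^p_y$ is a nice $\bbB_{\lev(y)}$-name of a member of $\Pi_\lambda$.
\end{enumerate}
We write $p\rest\zeta'$ for the restriction of $p$ to $\zeta'\times\mu$.
\item[(B)] $p\le q$ iff $\dom p\subseteq\dom q$ and for each $y\in\dom p$ we have $\sigma^p_y\trianglelefteq\sigma^q_y$ and $q\rest\lev(y)$ forces:
\begin{enumerate}
\item[(a)] $\dot f^p_y(\ve)\le\sigma^q_y(\ve)$ when $\lh(\sigma^p_y)\le\ve<\lh(\sigma^q_y)$;
\item[(b)] $\dot f^p_y(\ve)\le\dot f^q_y(\ve)$ when $\lh(\sigma^q_y)\le\ve<\lambda$.
\end{enumerate}
\item[(C)] $\dot\eta_y$ names the union of the trunks at $y$ in the generic filter. A condition is \emph{$\ell$-long} when all its trunks have length $\ge\ell$.
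\end{enumerate}
\end{definition}

Clearly restriction witnesses $\bbB_\zeta\lessdot\bbB_{\zeta'}$ for $\zeta\le\zeta'$. For a generic $G\subseteq\bbB$ we write $G_\zeta=G\cap\bbB_\zeta$.

\begin{claim}\label{basic}
Let $\zeta\le\Theta$.
\begin{enumerate}
\item Suppose $P\subseteq\bbB_\zeta$ is directed and $|P|<\lambda$. For $y\in\bigcup_{p\in P}\dom p$ let $\sigma_y$ be the union of the trunks at $y$, and suppose $|P|<\theta_{\lh(\sigma_y)}$ for all such $y$. Then $P$ has an upper bound with exactly these coordinates and trunks.
\item For $\ell<\lambda$ the $\ell$-long conditions are dense in $\bbB_\zeta$, and an increasing sequence of them of length $\le\ell$ has an $\ell$-long upper bound. So $\bbB_\zeta$ is $(<\lambda)$-strategically complete and adds no sequences of ordinals of length $<\lambda$.
\item $\bbB$ is $\lambda^+$-c.c.\ and belongs to $\cH(\Theta^+)$. Each subset of $\lambda$ in $V[G]$ lies in $V[G_{\zeta'}]$ for some $\zeta'<\Theta$.
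\item A permutation $\pi$ of the coordinates which preserves levels induces an automorphism of $\bbB$. It satisfies $\sigma^{\pi(p)}_{\pi(y)}=\sigma^p_y$ and sends $\dot\eta_y$ to $\dot\eta_{\pi(y)}$.
\end{enumerate}
\end{claim}

\begin{proof}
We prove (1) and (2) together by induction on $\zeta$.

For (1), let $q(y)$ consist of $\sigma_y$ and a name for $\ve\mapsto\sup_{p\in P}\dot f^p_y(\ve)$, for $\ve\ge\lh(\sigma_y)$. The values are $<\theta_\ve$, since $\theta_\ve>|P|$ stays regular by the induction hypothesis. By induction on levels $q$ is above each $p\in P$. To check (B)(a) at $\ve$, use a member of $P$ above $p$ whose trunk at $y$ is longer than $\ve$.

The statement on sequences in (2) follows from (1). For density, let $p\in\bbB_\zeta$, and assume without loss of generality that $\ell\ge|\dom p|^+$. List the levels occurring in $p$ increasingly as $\langle\zeta_i:i<\rho\rangle$, and put $\zeta_\rho=\zeta$. We choose an increasing sequence of $\ell$-long conditions $q_i\in\bbB_{\zeta_i}$ with $q_i\ge p\rest\zeta_i$, using (1) at limits. Given $q_i$, extend it within $\bbB_{\zeta_i}$ to an $\ell$-long condition deciding $\dot f^p_y\rest\ell$ for all $y\in\dom p$ of level $\zeta_i$. Then add these coordinates of $p$, prolonging short trunks by the decided values. Now $q_\rho$ is as required.

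Two conditions with the same trunks on their common domain are compatible: take maxima of the names. So the $\Delta$-system lemma gives the chain condition, and the rest of (3) follows. Clause (4) is immediate by induction on levels.
\end{proof}

\begin{definition}\label{compact}
Let $X$ be a set of coordinates.
\begin{enumerate}
\item $\bbA_X$ is the complete subalgebra of the completion of $\bbB$ generated by the truth values of the statements $\dot\eta_y(\ve)=\gamma$ with $y\in X$.
\item The \emph{$X$-trunk} of $p\in\bbB$ is $\tr_X(p)=\langle\sigma^p_y:y\in X\cap\dom p\rangle$.
\item A set $s\subseteq\Theta$ is \emph{compact} when the following holds. For every $X\subseteq s\times\mu$ of size $\le\lambda$, every $\bbA_X$-name $\dot\tau$ of an ordinal $<\lambda$ and every $X$-trunk $t$, there is $\beta<\lambda$ such that no $p\in\bbB$ with $\tr_X(p)=t$ forces $\dot\tau\ge\beta$.
\end{enumerate}
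\end{definition}

Note that a permutation as in \ref{basic}(4) which fixes $X$ pointwise also fixes $\bbA_X$ pointwise.

\section{The forcing}

\begin{theorem}\label{A}
Assume:
\begin{enumerate}
\item[(a)] $\lambda$ is strongly unfoldable,
\item[(b)] $\lambda<\kappa=\cf\kappa\le\mu=\mu^\lambda$.
\end{enumerate}
Then in some forcing extension preserving cardinals and cofinalities $\ge\lambda$, the cardinal $\lambda$ is inaccessible and
\[\gb=\lambda^+,\qquad\cov=\non=\kappa,\qquad\gd=2^\lambda=\mu.\]
\end{theorem}

\begin{proof}
Force first with the preparation of Lemma \ref{prep} below, which preserves (b). Then apply Lemma \ref{values}.
\end{proof}

\begin{lemma}\label{values}
Assume that $\lambda<\kappa=\cf\kappa\le\mu$, and that $s$ is a compact set of order type $\kappa$ for $\bbB(\lambda,\bar\theta,\mu)$. Then $\bbA=\bbA_{s\times\mu}$ forces the conclusion of Theorem \ref{A}.
\end{lemma}

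\begin{proof}
Let $G\subseteq\bbB$ be generic and $V^*=V[G\cap\bbA]$. By \ref{basic}, cardinals and cofinalities are preserved and $\lambda$ stays inaccessible. By the chain condition, $\bbA$ is the union of the algebras $\bbA_X$ with $X\in[s\times\mu]^{\le\lambda}$. Hence $|\bbA|\le\mu$ and $V^*\models2^\lambda\le\mu$. Moreover every $f\in{}^\lambda\lambda\cap V^*$ has an $\bbA_X$-name for such an $X$, so it belongs to $V[G_\zeta]$ for some $\zeta\in s$.

\smallskip\noindent$(*)_1$ In $V^*$, $\cov=\non=\kappa$.

[Why? The function $\eta_{(\zeta,0)}$ dominates $\Pi_\lambda\cap V[G_\zeta]$. So $\langle\eta_{(\zeta,0)}:\zeta\in s\rangle$ is increasing and cofinal in the $\Pi_\lambda$ of $V^*$, and \ref{prod} gives $\cov\le\kappa\le\non$. On the other hand, a trunk can always be prolonged with any prescribed parities. So the sequence $x_\zeta\in{}^\lambda2$ of parities of $\eta_{(\zeta,0)}$ is $\lambda$-Cohen over $V[G_\zeta]$. Any fewer than $\kappa$ meagre sets of $V^*$ are covered by meagre sets coded in a single $V[G_\zeta]$ with $\zeta\in s$, so they all miss $x_\zeta$. Thus $\cov\ge\kappa$, and $\{x_\zeta:\zeta\in s\}$ is not meagre.]

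\smallskip
Let $\zeta_0=\min s$. For $k<\mu$ let $c_k(\ve)$ be the least $\ve'\ge\ve$ with $\eta_{(\zeta_0,k)}(\ve')$ odd.

\smallskip\noindent$(*)_2$ If $X\in[s\times\mu]^{\le\lambda}$, $\dot f$ is an $\bbA_X$-name of a member of ${}^\lambda\lambda$, and $y=(\zeta_0,k)\notin X$, then $\Vdash\dot c_k\not\le^*\dot f$.

[Why? Otherwise there are $p$ with $y\in\dom p$ and $\ve\ge\lh(\sigma^p_y)$ such that $p\Vdash\dot c_k(\ve)\le\dot f(\ve)$. Given $\beta\in(\ve,\lambda)$, extend $p\rest\zeta_0$ to decide $\dot f^p_y\rest\beta$, and prolong the trunk at $y$ to length $\beta$ using even values. The resulting condition forces $\dot f(\ve)\ge\beta$. It has the same $X$-trunk as $p$, since $X$ has no coordinate of level $<\zeta_0$. As $\beta$ was arbitrary, this contradicts compactness.]

\smallskip
By $(*)_2$ the family $\{c_k:k<\lambda^+\}$ is unbounded in $V^*$. Also, for any family of fewer than $\mu$ functions in $V^*$, some $c_k$ is dominated by none of them. So $\gb=\lambda^+$ and $\gd=\mu$.
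\end{proof}

It remains to get compact sets. We use the following game-like notion.

\begin{definition}
Let $\alpha\le\lambda$, let $X_0$ be a set of coordinates, and let $t=\langle t_y:y\in d\rangle$, where $d\subseteq X_0$ and the $t_y$ are trunks of length $<\alpha$. For $\nu\in{}^{X_0}(\Pi_\alpha)$ let $\nu\rest\zeta$ be its restriction to the coordinates of level $<\zeta$.
\begin{enumerate}
\item A \emph{strategy} is a function $\Sigma$ which assigns a member of $\Pi_\alpha$ to each pair $(y,\nu\rest\lev(y))$ with $y\in d$ and $\nu\in{}^{X_0}(\Pi_\alpha)$.
\item $\nu$ \emph{follows $\Sigma$ at $y$} when $t_y\triangleleft\nu_y$ and $\nu_y(\ve)\ge\Sigma(y,\nu\rest\lev(y))(\ve)$ for all $\ve\in[\lh(t_y),\alpha)$.
\item $\cT\subseteq{}^{X_0}(\Pi_\alpha)$ is \emph{$t$-unavoidable} when for every strategy $\Sigma$, some $\nu\in\cT$ follows $\Sigma$ at every $y\in d$.
\end{enumerate}
\end{definition}

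\begin{claim}\label{amalg}
Assume:
\begin{enumerate}
\item[(a)] $X_0\subseteq X$ are sets of coordinates, $|X|\le\lambda$, and $\alpha<\lambda$,
\item[(b)] $\cT\subseteq{}^{X_0}(\Pi_\alpha)$ is $t$-unavoidable and $|\cT|<\theta_\alpha$,
\item[(c)] $\dot\tau$ is an $\bbA_X$-name, and for each $\nu\in\cT$ there is $q_\nu\in\bbB$ with $\tr_X(q_\nu)=\nu$ which forces $\dot\tau<\alpha$.
\end{enumerate}
Then no $p\in\bbB$ with $\tr_X(p)=t$ forces $\dot\tau\ge\alpha$.
\end{claim}

\begin{proof}
Fix $p$ with $\tr_X(p)=t$, and let $d=\dom t$. Each level has $\mu>\lambda$ coordinates. So after applying to each $q_\nu$ a permutation fixing $X$ pointwise, we may assume that the sets $\dom q_\nu\setminus X$ are pairwise disjoint and disjoint from $\dom p$. We shall find $\nu$ such that $q_\nu$ is compatible with $p$.

List increasingly as $\langle\zeta_i:i<\rho\rangle$ the levels occurring in $p$ or in some $q_\nu$. So $\rho<\lambda$; put $\zeta_\rho=\Theta$. By induction on $i\le\rho$ we define part of a strategy $\Sigma$. Call $w$ \emph{legal at $i$} if $w=\nu\rest\zeta_i$ for some $\nu\in\cT$ which follows $\Sigma$ at every $y\in d$ of level $<\zeta_i$. For each such $w$ we choose a $\rho$-long $r_{i,w}\in\bbB_{\zeta_i}$ such that:
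\begin{enumerate}
\item[(i)] $r_{i,w}$ is above $p\rest\zeta_i$, and above $q_\nu\rest\zeta_i$ for \emph{every} $\nu\in\cT$ extending $w$;
\item[(ii)] $r_{i,w}\ge r_{k,w\rest\zeta_k}$ for $k<i$;
\item[(iii)] for $y\in d$ of level $\zeta_i$, $r_{i,w}$ decides $\dot f^p_y\rest\alpha$, and $\Sigma(y,w)$ is defined to be the decided value.
\end{enumerate}
By \ref{basic}(2) it is enough at each stage to find a condition in $\bbB_{\zeta_i}$ satisfying (i) and (ii). For $i=0$ take the empty condition. For limit $i$ take an upper bound of $\langle r_{k,w\rest\zeta_k}:k<i\rangle$, which exists by \ref{basic}(2).

Let $w$ be legal at $i+1$, and let $r=r_{i,w\rest\zeta_i}$. We add to $r$ coordinates $y$ of level $\zeta_i$ as follows.
\begin{itemize}
\item If $y\in X_0$, use the trunk $w_y$. From $\alpha$ on, use the pointwise supremum of the names $\dot f^{q_\nu}_y$ for $\nu\in\cT$ extending $w$, together with $\dot f^p_y$ if $y\in d$. This is allowed as $|\cT|<\theta_\alpha$.
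\item If $y\notin X$ lies in the domain of $p$ or of some $q_\nu$ with $\nu\supseteq w$, then it lies in only one of these domains, and we copy that entry.
\end{itemize}
The result is above $q_\nu\rest\zeta_{i+1}$ for all $\nu\supseteq w$, because $w_y$ is the trunk of $q_\nu$ at $y\in X_0$. It is above $p\rest\zeta_{i+1}$ by (iii) for $r$ and the legality of $w$. This completes the induction.

Extend $\Sigma$ arbitrarily to a strategy, and by (b) let $\nu\in\cT$ follow it. Then $\nu$ is legal at $\rho$, and $r_{\rho,\nu}$ is above both $p$ and $q_\nu$.
\end{proof}

The next claim supplies unavoidable sets. It holds at any inaccessible, and we shall apply it at a reflection point. For $Y\prec\cH(\Theta^+)$ with $\bbB\in Y$, call a filter $H$ on $\bbB\cap Y$ \emph{$Y$-generic} if it meets every dense subset of $\bbB$ belonging to $Y$. Let $\eta^H_y$ be the union of its trunks at $y$.

\begin{claim}\label{scatter}
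For $\lambda<\kappa=\cf\kappa\le\mu$ there is $s\subseteq\Theta$ of order type $\kappa$ with the following property. Assume:
\begin{enumerate}
\item[(a)] $Y\prec\cH(\Theta^+)$, $|Y|=\lambda$, $\lambda+1\subseteq Y$ and $\bbB,s\in Y$,
\item[(b)] $X\in Y$, $X\subseteq s\times\mu$, $|X|\le\lambda$, and $t$ is an $X$-trunk,
\item[(c)] $G\subseteq\bbB$ is generic over $V$.
\end{enumerate}
Then in $V[G]$ the set $\cT=\{\langle\eta^H_y:y\in X\rangle:H\text{ is }Y\text{-generic}\}\subseteq{}^X(\Pi_\lambda)$ is $t$-unavoidable.
\end{claim}

\begin{proof}
Call $s\subseteq\Theta$ \emph{discrete} if it has order type $\kappa$ and $\sup(s\cap\delta)<\delta$ for all $\delta\in s$. The \emph{type} of $s$ is the set of transitive collapses of the structures $(Y,\in,\bbB,s)$ with $Y$ as in (a). A type is a subset of $\cH(\lambda^+)$, so there are at most $2^{2^\lambda}\le2^\mu<\Theta$ types. Every club of $\Theta$ contains a discrete set, and the club filter is $\Theta$-complete. Hence we can fix a discrete $s$ such that
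\begin{enumerate}
\item[$(*)_1$] every club of $\Theta$ contains a discrete set of the same type as $s$.
\end{enumerate}

Let $Y,X,t,G$ be given, let $d=\dom t$, and let $\Sigma\in V[G]$ be a strategy. For $y\in d$ write $X_y=\{x\in X:\lev(x)<\lev(y)\}$.

\smallskip\noindent$(*)_2$ There is a club $C\in V$ of limit ordinals $<\Theta$ such that if $\zeta<\delta\in C$, $y\in d$, and $u:X_y\to\zeta\times\mu$ belongs to $V$, then $\Sigma(y,\langle\eta_{u(x)}:x\in X_y\rangle)\in V[G_\delta]$.

[Why? For each $\zeta$ there are at most $(2^\mu)^\lambda<\Theta$ pairs $(y,u)$. By \ref{basic}(3) there is such a club in $V[G]$, and by the chain condition it contains a club from $V$.]

\smallskip
By $(*)_1$ choose a discrete $s'\subseteq C$ of the same type as $s$. Then $V$ contains an elementary $e:Y\to\cH(\Theta^+)$ with $e(\bbB)=\bbB$, $e(s)=s'$ and $e\rest(\lambda+1)=\mathrm{id}$. So $e$ fixes all trunks. If $Z\in Y$ has size $\le\lambda$, then $Z\subseteq Y$ and $e(Z)=e''Z$. In particular $e$ maps $X$ into $s'\times\mu$, preserving comparisons of levels.

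We define a one-to-one $u:X\to\Theta\times\mu$ with $\lev(u(x))=\lev(e(x))$. For $x\in X\setminus d$ let $u(x)=e(x)$. The members $y$ of $d$ are treated one at a time, in non-decreasing order of level.

Let $\delta=\lev(e(y))$. The function $u\rest X_y$ differs from $e\rest X_y$ in fewer than $\lambda$ places, so it belongs to $V$. Its levels are bounded below $\delta$, because $s'$ is discrete. By $(*)_2$, the function $f=\Sigma(y,\langle\eta_{u(x)}:x\in X_y\rangle)$ lies in $V[G_\delta]$. Now any condition can be extended by putting $t_y$ and a $\bbB_\delta$-name for $f$ at an unused coordinate of level $\delta$. So by genericity we can choose $u(y)$ of level $\delta$, outside $e''X$ and not chosen before, such that $t_y\triangleleft\eta_{u(y)}$ and $\eta_{u(y)}\ge f$ on $[\lh(t_y),\lambda)$.

Thus $\nu=\langle\eta_{u(x)}:x\in X\rangle$ follows $\Sigma$ at every $y\in d$. As $|d|<\lambda$, the permutation $\pi$ interchanging $e(y)$ and $u(y)$ for all $y\in d$ belongs to $V$. Let
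\[H=\{p\in\bbB\cap Y:\pi(e(p))\in G\}.\]
A maximal antichain $I\in Y$ has size $\le\lambda$. So $I\subseteq Y$, and $\pi''e''I$ is a maximal antichain of $\bbB$. Hence $H$ is a $Y$-generic filter. Finally $\eta^H_x=\eta_{u(x)}$ for $x\in X$, so $\nu\in\cT$.
\end{proof}

\begin{lemma}\label{prep}
Let $\lambda$ be strongly unfoldable. There are a $\lambda$-c.c.\ forcing $\bbR$ of size $\le\lambda$ and a sequence $\bar\theta$ such that in $V^\bbR$:
\begin{enumerate}
\item[(a)] $\lambda$ is inaccessible and $\bar\theta$ is as in \ref{defB},
\item[(b)] if $\lambda<\kappa=\cf\kappa\le\mu=\mu^\lambda$, then $\bbB(\lambda,\bar\theta,\mu)$ has a compact set of order type $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define an Easton support iteration $\langle\bbR_\alpha:\alpha\le\lambda\rangle$ together with $\bar\theta$, and put $\bbR=\bbR_\lambda$. Call $\alpha\le\lambda$ \emph{closed} if it is Mahlo, and $\bbR_\beta\in V_\alpha$ and $\theta_\beta<\alpha$ for all $\beta<\alpha$. Call $\mu=\mu^\alpha$ \emph{bad for} a closed $\alpha$ if, for some regular $\kappa\in(\alpha,\mu]$, some condition of $\bbR_\alpha$ forces that $\bbB(\alpha,\bar\theta\rest\alpha,\mu)$ has no compact set of order type $\kappa$.

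If $\alpha<\lambda$ is closed and some cardinal $<\lambda$ is bad for it, let $\mu_\alpha$ be the least one, and force at stage $\alpha$ with $\bbB(\alpha,\bar\theta\rest\alpha,\mu_\alpha)$. Otherwise force trivially. In either case let
\[\theta_\alpha=\big(2^{|\bbR_{\alpha+1}|+|\alpha|+\aleph_0}\big)^+.\]

All non-trivial stages after $\ve$ are above $\theta_\ve$. So by \ref{basic}(2) and the usual properties of Easton iterations:
\begin{enumerate}
\item[$(*)_1$] the iteration after stage $\ve$ adds no $\theta_\ve$-sequences of ordinals.
\end{enumerate}
Hence $\theta_\ve$ remains regular, and $2^\ve<\theta_\ve$ in $V^\bbR$. For closed $\alpha$, the forcing $\bbR_\alpha$ is $\alpha$-c.c.\ of size $\le\alpha$ and keeps $\alpha$ inaccessible. So the definition makes sense. Since $\lambda$ is closed, (a) holds.

Toward a contradiction let $\mu$ be the least cardinal bad for $\lambda$, as witnessed by $\kappa$ and $r\in\bbR$. Let $\Theta=(2^\mu)^+$ and let $\chi>2^{2^\Theta}$ be regular. Take $\alpha,\bar\chi,Y_0,j$ from Fact \ref{lucke}, with $\bar\chi$ regular and with $\mu,\kappa,r,\bar\theta$ and the iteration in the range of $j$. Write $\bar\mu,\bar\kappa,\bar\Theta$ for the preimages of $\mu,\kappa,\Theta$.

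The map $j$ is the identity on $V_\alpha$. It sends $\bbR_\alpha$ to $\bbR$ and $\bar\theta\rest\alpha$ to $\bar\theta$; also $r\in\bbR_\alpha$, and $\alpha$ is closed. The model $\cH(\bar\chi)$ is correct about which cardinals $\le\bar\mu$ are bad for $\alpha$. So $\bar\mu=\mu_\alpha$, with witnesses $\bar\kappa$ and $r$.

Let $g\subseteq\bbR$ be generic with $r\in g$, and let $W=V[g\cap\bbR_\alpha]$. Let $\bar G$ be the generic which $g$ adds at stage $\alpha$ for $\bar\bbB=\bbB(\alpha,\bar\theta\rest\alpha,\bar\mu)^W$. Put $Y_1=Y_0[g\cap\bbR_\alpha]\prec\cH(\bar\chi)^W$. As $j$ fixes $\bbR_\alpha$ pointwise, it lifts to an elementary $j:Y_1\to\cH(\chi)^{V[g]}$, and $j(\bar\bbB)=\bbB=\bbB(\lambda,\bar\theta,\mu)^{V[g]}$.

Choose $\bar s\in Y_1$ as in Claim \ref{scatter}, applied in $W$ to $\bar\bbB$ and $\bar\kappa$. By the choice of $r$, $\bar s$ is not compact. Let $\bar X,\bar\tau,\bar t\in Y_1$ witness this, and let $X,\dot\tau,t$ be their images under $j$. By elementarity:
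\begin{enumerate}
\item[$(*)_2$] for every $\beta<\lambda$, some $p\in\bbB$ with $\tr_X(p)=t$ forces $\dot\tau\ge\beta$.
\end{enumerate}

In $W$ choose $Y\prec Y_1\cap\cH(\bar\Theta^+)$ of size $\alpha$ which includes $\alpha+1$ and contains $\bar\bbB,\bar s,\bar X,\bar\tau,\bar t$. Let $\bar\cT\subseteq{}^{\bar X}(\Pi_\alpha)$ be the $\bar t$-unavoidable set which \ref{scatter} gives in $W[\bar G]$. Strategies are objects of size $\le2^\alpha<\theta_\alpha$. So by $(*)_1$, $\bar\cT$ is still $\bar t$-unavoidable in $V[g]$.

Work in $V[g]$. Let $X_0=j''\bar X$, and let $\cT\subseteq{}^{X_0}(\Pi_\alpha)$ be the copy of $\bar\cT$ obtained by renaming $y$ as $j(y)$. The same renaming turns $\bar t$ into $t$, and it preserves comparisons of levels. So $\cT$ is $t$-unavoidable, and $|\cT|\le2^\alpha<\theta_\alpha$.

\smallskip\noindent$(*)_3$ For each $\nu\in\cT$ there is $q_\nu\in\bbB$ with $\tr_X(q_\nu)=\nu$ which forces $\dot\tau<\alpha$.

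[Why? Let $\nu$ come from the $Y$-generic filter $H$. Then $j''H$ is directed and has size $\le\alpha$. For $p\in H$, the condition $j(p)$ has domain $j''\dom p$ and the same trunks as $p$. By genericity, the union of the trunks at each coordinate occurring in $j''H$ has length exactly $\alpha$. Among the members of $X$, exactly those of $X_0$ occur. By \ref{basic}(1), $j''H$ has an upper bound $q_\nu$ with $\tr_X(q_\nu)=\nu$. Some member of $H$ forces $\bar\tau=\gamma$ for some $\gamma<\alpha$, and so $q_\nu\Vdash\dot\tau=\gamma$.]

\smallskip
Now Claim \ref{amalg} contradicts $(*)_2$ for $\beta=\alpha$.
\end{proof}

\begin{remark}\label{indes}
Under GCH, Theorem \ref{A} for $\mu<\lambda^{+\omega}$ needs only that $\lambda$ is totally indescribable. Indeed, Fact \ref{lucke} is then used only for $\chi=\lambda^{+m}$ with $m<\omega$. To get these instances, enumerate in order type $\lambda$ an elementary submodel of $\cH(\lambda^{+m})$ which includes $\lambda\cup\{\lambda,z\}$, and code its elementary diagram by $A\subseteq V_\lambda$, as in the proof of \cite[Lemma 2.1]{Lu}. That $A$ is realized in $\cH(\lambda^{+m})$, with the coded ordinals $\le\lambda$ in their right places, is a statement of finite order over $(V_\lambda,\in,A)$. Reflect it to an inaccessible $\alpha$ and compose the two enumerations to get $j$.
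\end{remark}

\section{The bounding number}

\begin{theorem}\label{B}
Assume:
\begin{enumerate}
\item[(a)] $\lambda$ is supercompact,
\item[(b)] $\lambda<\kappa=\cf\kappa\le\mu=\cf\mu=\mu^\lambda$.
\end{enumerate}
Then in some forcing extension preserving cardinals and cofinalities $\ge\lambda$, the cardinal $\lambda$ is inaccessible and
\[\cov=\lambda^+,\qquad\gb=\gd=\kappa,\qquad\non=2^\lambda=\mu.\]
If $\kappa=\mu=\mu^{<\mu}$, we can add that $\lambda$ is supercompact there.
\end{theorem}

\begin{proof}
After Laver's preparation \cite{Lv} and adding $\mu$ Cohen subsets of $\lambda$, we may assume that $2^\lambda=\mu$. This preserves $\mu^{<\mu}=\mu$ if it held. For the first assertion use Lemma \ref{radin} below with $\rho=\kappa$, which is allowed by Claim \ref{novel}(1). For the second use Claim \ref{super}, Claim \ref{novel}(2) and Lemma \ref{radin}.
\end{proof}

For the rest of this section $\lambda$ is supercompact and $2^\lambda=\mu$ is regular. Let $j:V\to M$ have critical point $\lambda$, with $j(\lambda)>\mu$ and ${}^\mu M\subseteq M$. It yields $u^j=\langle\lambda\rangle\cat\langle u(i):i<\mu^+\rangle$, where
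\[u(i)=\{A\subseteq V_\lambda:u^j\rest i\in j(A)\}.\]
Here $u^j\rest i$ consists of $\langle\lambda\rangle$ and the first $i$ measures, and it is a measure sequence in $M$. So $u(0)$ concentrates on the trivial sequences $\langle\alpha\rangle$, and it is a copy of the normal measure $U$ derived from $j$.

For a measure sequence $w$ we write $\crit(w)$ for its critical point, $\lh(w)$ for its number of measures, and $\bigcap w$ for their intersection. We use Radin forcing $\bbR_u$ as presented in \cite[\S5]{Gi} or \cite[\S2]{BZ1}. A condition is written $(t,A)$, with stem $t\in V_\lambda$ and $A\in\bigcap u$; members of $A$ not above $t$ are ignored. For a generic $G$, let $\mathrm{MS}_G$ be the set of measure sequences occurring in its stems, ordered by critical points.

\begin{fact}\label{rfact}
Let $u=u^j\rest\rho$, where $\rho<\mu^+$ and $\cf\rho>\lambda$, and let $G\subseteq\bbR_u$ be generic.
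\begin{enumerate}
\item Conditions with the same stem are compatible, so $\bbR_u$ is $\lambda^+$-c.c.; it has size $\mu$. Every statement is decided by a direct extension of any given condition (the Prikry property). The filter $\bigcap u$ is $\lambda$-complete and closed under diagonal intersections. In $V[G]$, $\lambda$ is inaccessible. See \cite[\S5]{Gi}.
\item If $A\in\bigcap u$, then $G$ contains a condition $(t,A)$, so a final segment of $\mathrm{MS}_G$ lies in $A$. If $A\in u(i)$ for some $i<\rho$, then $A$ meets $\mathrm{MS}_G$ unboundedly.
\item (Ben-Neria \cite{BN}; see \cite[\S2.2]{BZ1}) For every club $C\subseteq\lambda$ in $V[G]$ there are $\xi_0<\rho$ and $\Gamma\in\bigcap_{\xi_0<i<\rho}u(i)$ such that $\crit(w)\in C$ for all large enough $w\in\Gamma\cap\mathrm{MS}_G$.
\end{enumerate}
\end{fact}

Following \cite{BZ1}, call $\xi<\mu^+$ \emph{novel} if there is $X_\xi\in u(\xi)\setminus\bigcup_{i<\xi}u(i)$.

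\begin{claim}\label{novel}\
\begin{enumerate}
\item Each $\xi<\mu$ equals $j(f_\xi)(\lambda)$ for some $f_\xi:\lambda\to\lambda$, and each $\xi<\mu$ is novel.
\item There is a least $\rho<\mu^+$ which is not novel. If $\mu^{<\mu}=\mu$, then $\cf\rho=\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) (Compare \cite[\S2.2]{BZ1}.) Let $e(\alpha)$ enumerate $\mathcal P(\alpha)$ without repetitions in order type $2^\alpha$. Then $j(e)(\lambda)$ enumerates $\mathcal P(\lambda)$ in order type $\mu$. If $a$ is its $\xi$-th member, let $f_\xi(\alpha)$ be the index of $a\cap\alpha$ in $e(\alpha)$. The set $\{w:\lh(w)=f_\xi(\crit(w))\}$ belongs to $u(i)$ iff $i=\xi$.

(2) The sets $X_\xi$ are distinct subsets of $V_\lambda$, so $\rho$ exists. Suppose that $\mu^{<\mu}=\mu$ and that $I\subseteq\rho$ is cofinal with $|I|<\mu$. Let $e'(\alpha)$ enumerate $[\mathcal P(V_\alpha)]^{<2^\alpha}$ in order type $2^\alpha$ whenever this is possible. Then $\{X_\xi:\xi\in I\}$ occurs in $j(e')(\lambda)$. By (1) it equals $j(f)(\lambda)$ for some $f$. Let $Z$ be the set of $w$ such that every member of $f(\crit(w))$ belongs to one of the measures of $w$. Then $Z\in u(\rho)$, and $Z\notin u(i)$ for $i<\rho$. So $\rho$ is novel, a contradiction.
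\end{proof}

\begin{lemma}\label{radin}
Assume that $\rho<\mu^+$, $\cf\rho=\kappa>\lambda$, and every $\xi<\rho$ is novel. Let $u=u^j\rest\rho$. Then $\bbR_u$ forces $\cov=\lambda^+$, $\gb=\gd=\kappa$ and $\non=2^\lambda=\mu$.
\end{lemma}

\begin{proof}
Let $G$ be generic. By \ref{rfact}(1), $2^\lambda=\mu$ in $V[G]$. For $\xi<\rho$ and $\ve<\lambda$ let $n_\xi(\ve)$ be the least $\crit(w)>\ve$ with $w\in X_\xi\cap\mathrm{MS}_G$.

\smallskip\noindent$(*)_1$ For each $f\in{}^\lambda\lambda\cap V[G]$ we have $f\le^*n_\xi$ for all large enough $\xi<\rho$.

[Why? Apply \ref{rfact}(3) to the club of closure points of $f$, and let $\xi>\xi_0$. The set $X_\xi\setminus\Gamma$ belongs to no $u(i)$: for $i\le\xi_0$ by the choice of $X_\xi$, and for $i>\xi_0$ by the choice of $\Gamma$. By \ref{rfact}(2), $n_\xi(\ve)$ is a closure point of $f$ for all large $\ve$.]

\smallskip
Hence $\gb=\gd=\cf\rho=\kappa$. Now let $C^0=\{\alpha:\langle\alpha\rangle\in\mathrm{MS}_G\}$. This set is unbounded in $\lambda$, and by \ref{rfact}(2) it is almost contained in every member of $U$.

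\smallskip\noindent$(*)_2$ Let $\theta$ be one of the functions $\alpha\mapsto(\alpha^+)^V$ or $\alpha\mapsto(2^\alpha)^V$, and let $f\in\prod_{\alpha\in C^0}\theta(\alpha)$ in $V[G]$. Then there is $\xi<j(\theta)(\lambda)$ such that for every $\xi'\in[\xi,\mu)$ we have $f(\alpha)<f_{\xi'}(\alpha)$ for all large $\alpha\in C^0$.

[Why? Take a name $\dot f$ forced to satisfy $\dot f(\alpha)<\theta(\alpha)$ for all $\alpha<\lambda$. Fix an inaccessible $\alpha<\lambda$. Let $S_\alpha$ be the set of $\gamma$ such that some condition $(t\cat\langle\alpha\rangle,A)$ with $t\in V_\alpha$ forces $\dot f(\alpha)=\gamma$. Each $t$ contributes at most one $\gamma$, so $|S_\alpha|\le\alpha$.

By $\lambda$-completeness there is $A_\alpha\in\bigcap u$ such that, for all $t\in V_\alpha$ and $\gamma<\theta(\alpha)$, if some $(t\cat\langle\alpha\rangle,A)$ forces $\dot f(\alpha)\ne\gamma$ then $(t\cat\langle\alpha\rangle,A_\alpha)$ does. We claim that every $(t\cat\langle\alpha\rangle,A_\alpha)$ forces $\dot f(\alpha)\in S_\alpha$. Otherwise some extension $q$ forces $\dot f(\alpha)=\gamma\notin S_\alpha$. Let $t'$ be the part of the stem of $q$ below $\alpha$. By the Prikry property some direct extension $(t''\cat\langle\alpha\rangle,A)$ of $(t'\cat\langle\alpha\rangle,A_\alpha)$ decides ``$\dot f(\alpha)=\gamma$'', necessarily negatively. So $(t''\cat\langle\alpha\rangle,A_\alpha)$ forces $\dot f(\alpha)\ne\gamma$. But this condition is compatible with $q$, a contradiction.

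Apply \ref{rfact}(2) to the diagonal intersection of the sets $A_\alpha$. It gives $f(\alpha)\in S_\alpha$ for all large $\alpha\in C^0$. Let $h(\alpha)=\sup S_\alpha+1$. Then $h\in V$, and $h(\alpha)<\theta(\alpha)$ since $\cf^V(\theta(\alpha))>\alpha$. Put $\xi=j(h)(\lambda)$. For $\xi'\ge\xi$ we have $h\le f_{\xi'}$ on a set in $U$, hence almost everywhere on $C^0$.]

\smallskip
For $\xi<j(\theta)(\lambda)$ we have $f_\xi(\alpha)<\theta(\alpha)$ for almost all $\alpha\in C^0$. So by $(*)_2$ the functions $f_\xi$, $\xi<\lambda^+$, dominate $\prod_{\alpha\in C^0}(\alpha^+)^V$. Likewise, since $\mu$ is regular, any fewer than $\mu$ members of $\prod_{\alpha\in C^0}(2^\alpha)^V$ are dominated by a single $f_\xi$ with $\xi<\mu$. By Claim \ref{prod}, $\cov=\lambda^+$ and $\non=\mu$.
\end{proof}

The last ingredient is the standard repeat point argument, going back to \cite{Ra}.

\begin{claim}\label{super}
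We can choose $j$ so that, if $\rho$ is the least ordinal which is not novel and $u=u^j\rest\rho$, then $\bbR_u$ preserves the supercompactness of $\lambda$.
\end{claim}

\begin{proof}
There is only a set of possible sequences $u$. So a single $u$ arises from $\chi'$-supercompactness embeddings for arbitrarily large $\chi'$. Let $G\subseteq\bbR_u$ be generic and $\chi\ge\mu$. Take such a $j:V\to M$ with $\chi'$ above $\chi$ and above the number of nice names $\dot Z$ for subsets of $[\chi]^{<\lambda}$.

Since $\rho$ is not novel, $u\in j(A)$ for all $A\in\bigcap u$. By the closure of $M$ there is $A^*\in\bigcap j(u)$, consisting of sequences with critical point above $\lambda$, such that:
\begin{itemize}
\item $A^*\subseteq j(A)$ for all $A\in\bigcap u$; so for $p\in\bbR_u$ the condition $p^+=p\cat(j(u),A^*)$ extends $j(p)$;
\item for all $p$ and $\dot Z$, if some $p\cat(j(u),A')$ decides ``$j''\chi\in j(\dot Z)$'', then $p^+$ does.
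\end{itemize}
By the Prikry property in $M$, for each $\dot Z$ there are densely many $p$ such that $p^+$ decides this statement.

Below $\langle(u,A),(j(u),A^*)\rangle$ the forcing $j(\bbR_u)$ is the product of a cone of $\bbR_u$ and an upper part. Force with the upper part over $V[G]$. Then $j$ lifts to $V[G]$, and $j''\chi$ induces a normal fine $V[G]$-ultrafilter on $[\chi]^{<\lambda}$. It equals
\[\{\dot Z[G]:p^+\Vdash j''\chi\in j(\dot Z)\text{ for some }p\in G\},\]
so it belongs to $V[G]$.
\end{proof}

\section{An inaccessible is not enough}

\begin{theorem}\label{C}
If $\lambda$ is inaccessible and is not Mahlo in $L$, then $\cov=\gd$.
\end{theorem}

We fix notation for this section. The hypothesis implies that $0^\#$ does not exist. So by Jensen's covering lemma \cite{DJ}, each $x\subseteq L$ is contained in a constructible set of size $\le|x|+\aleph_1$. Consequently the singular cardinals hypothesis holds, and $(\xi^+)^L=\xi^+$ for singular cardinals $\xi$.

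Let $D_0\in L$ be a club of $\lambda$ consisting of singular cardinals of $L$, and let $D$ be the club of strong limit cardinals in $D_0$. So $2^\xi=\xi^+=(\xi^+)^L$ for $\xi\in D$. For $\alpha\in D$ let $P_\alpha$ be the set of constructible functions $f$ on the infinite $L$-cardinals $\xi<\alpha$ with $f(\xi)<(\xi^+)^L$. Note that $P_\alpha\subseteq L_{\alpha^+}$.

We prove three claims, and then the theorem.

\begin{claim}\label{cover}
For $\alpha\in D$, every $f\in\prod_{\xi\in D\cap\alpha}\xi^+$ is bounded pointwise by a member of $P_\alpha$.
\end{claim}

\begin{proof}
We use induction on $\alpha$; only the case $\alpha\in\acc(D)$ needs an argument. Let $\langle\alpha_i:i<\cf\alpha\rangle$ be increasing and cofinal in $D\cap\alpha$, with $\alpha_0>\cf\alpha+\aleph_1$. Choose $f_i\in P_\alpha$ bounding $f\rest\alpha_i$. Cover $\{f_i:i<\cf\alpha\}$ by a constructible $F\subseteq P_\alpha$ of size $<\alpha_0$. Use $f_0$ below $\alpha_0$, and the pointwise supremum of $F$ from $\alpha_0$ on.
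\end{proof}

\begin{claim}\label{tails}
For every club $E\subseteq\lambda$ there is a regressive function $\ell$ on $D\setminus E$ such that each $\xi<\lambda$ lies in $[\ell(\alpha),\alpha)$ for at most $|\xi|+\aleph_0$ ordinals $\alpha$.
\end{claim}

\begin{proof}
We show by induction on $\gamma<\lambda$ that for each $\beta<\gamma$ there is such a function on $D\cap(\beta,\gamma]$ with values $\ge\beta$. Applying this between consecutive points of $E\cup\{0\}$ proves the claim.

If $\gamma\notin\acc(D)$, let $\gamma'=\sup((D\cap\gamma)\cup\{\beta\})$. Use the induction hypothesis on $(\beta,\gamma']$, and put $\ell(\gamma)=\gamma'$ if $\gamma\in D$.

Otherwise $\gamma$ is singular. Let $\langle\gamma_i:i<\cf\gamma\rangle$ be increasing, continuous and cofinal in $\gamma$, with $\gamma_0>\beta+\cf\gamma$. Use the induction hypothesis on $(\beta,\gamma_0]$ and on each $(\gamma_i,\gamma_{i+1}]$. Give the value $\gamma_0$ to the remaining points, of which there are at most $\cf\gamma$.
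\end{proof}

Call $\nu$ \emph{suitable for} $\alpha\in\acc(D)$ when $\alpha<\nu<\alpha^+$, $\cf\nu=\omega_1$, $L_\nu\prec L_{\alpha^+}$ and $D_0\cap\alpha\in L_\nu$.

\begin{claim}\label{fine}
We can attach to each $\nu$ suitable for $\alpha$ a function $\chi_\nu$ on $D\cap\alpha$ so that:
\begin{enumerate}
\item[(a)] if $f\in P_\alpha\cap L_\nu$, then $f(\xi)<\chi_\nu(\xi)$ for all large $\xi\in D\cap\alpha$;
\item[(b)] $\chi_\nu$ is the pointwise supremum, on $D\cap\alpha$, of a pointwise non-decreasing $\omega_1$-sequence from $P_\alpha\cap L_\nu$;
\item[(c)] there are no stationary $Z\subseteq\acc(D)$ and suitable ordinals $\langle\nu_\alpha:\alpha\in Z\rangle$ such that for each $\alpha'\in Z$ we have $\chi_{\nu_{\alpha'}}(\alpha)=\nu_\alpha$ for all large $\alpha\in Z\cap\alpha'$.
\end{enumerate}
\end{claim}

\begin{proof}
We use Jensen's fine structure \cite{Je}. Let $\beta\ge\nu$ be least such that some projectum of $J_\beta$ is $\le\alpha$, and let $n$ be least with $\rho^{n+1}_\beta\le\alpha$. Let $\gA_\nu=(J_\rho,A)$ be the $n$-th reduct of $J_\beta$; that is, $\rho=\rho^n_\beta$ and $A$ is the $n$-th standard code.

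Then $\nu\le\omega\rho$. Either $\nu=\omega\rho$, or $\nu$ is the successor cardinal of $\alpha$ in $J_\rho$. So the subsets of $L_\alpha$ in $J_\rho$ belong to $L_\nu$. By soundness, $\gA_\nu$ is the $\Sigma_1$-hull of $\alpha\cup p$ for some finite set of ordinals $p$. Let $p_\nu$ be the least such $p$ in the usual well-ordering of finite sets of ordinals. For $\xi\le\alpha$ let $H(\xi)$ be the $\Sigma_1$-hull of $\xi\cup p_\nu$ in $\gA_\nu$, and for $\xi\in D\cap\alpha$ put
\[\chi_\nu(\xi)=\sup(H(\xi)\cap\xi^+).\]

\smallskip\noindent$(*)_1$ For all large $\xi\in D\cap\alpha$ we have $\xi,\xi^+\in H(\xi)$ and $H(\xi)\cap\xi^+=\chi_\nu(\xi)$.

[Why? Take $\xi$ so large that $\alpha,L_\alpha,D_0\cap\alpha\in H(\xi)$. Let $\delta=\min(H(\xi)\setminus\xi)\le\alpha$, and suppose $\delta>\xi$. The ordinal $\sup(D_0\cap\delta)$ is in $H(\xi)$ and is $\ge\xi$, so it equals $\delta$. Thus $\delta\in D_0$, and $\delta$ is singular in $L_\nu$. So $H(\xi)$ contains a cofinal map from some $\gamma<\delta$ into $\delta$. Then $\gamma<\xi$, and the range of this map lies in $H(\xi)\cap\delta=\xi$, a contradiction. Hence $\xi\in H(\xi)$. The rest follows since $\xi\subseteq H(\xi)$ and $L_\alpha\in H(\xi)$.]

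\smallskip
Any $f\in P_\alpha\cap L_\nu$ belongs to $H(\xi)$ for all large $\xi$, so $(*)_1$ gives (a).

For (b), let $\gamma<\omega\rho$ with $p_\nu\subseteq\gamma$. Let $H^\gamma(\xi)\subseteq H(\xi)$ consist of those values of the canonical $\Sigma_1$ Skolem function which have a witness in the $\gamma$-th level of the $S$-hierarchy. By amenability this restricted Skolem function belongs to $J_\rho$. So the function $\xi\mapsto\sup(H^\gamma(\xi)\cap(\xi^+)^L)$ is in $P_\alpha\cap L_\nu$, and $\sup(H^\gamma(\alpha)\cap\nu)<\nu$. The latter ordinals are non-decreasing in $\gamma$ and cofinal in $\nu$. Hence $\cf(\omega\rho)=\omega_1$, and (b) follows on letting $\gamma$ run through a cofinal $\omega_1$-sequence.

\smallskip\noindent$(*)_2$ Suppose $\xi$ is as in $(*)_1$ and $\bar\nu=\chi_\nu(\xi)$ is suitable for $\xi$. Then there is a $\Sigma_1$-elementary $\pi:\gA_{\bar\nu}\to\gA_\nu$ with $\pi\rest\bar\nu=\mathrm{id}$ and $\pi(p_{\bar\nu})=p_\nu$.

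[Why? Let $\pi:\bar\gA\to\gA_\nu$ invert the transitive collapse of $H(\xi)$, and let $\pi(\bar p)=p_\nu$. By the downward extension of embeddings lemma \cite[\S4]{Je}, $\bar\gA$ is the $n$-th reduct of some $J_{\bar\beta}$. Since $\pi(\bar\nu)=\xi^+$, the ordinal $\bar\nu$ is a cardinal in $J_{\bar\beta}$. So no level in $[\bar\nu,\bar\beta)$ projects to $\xi$ or below. As $\bar\gA$ is the $\Sigma_1$-hull of $\xi\cup\bar p$, we have $\rho^{n+1}_{\bar\beta}\le\xi<\rho^n_{\bar\beta}$. Thus $\bar\gA=\gA_{\bar\nu}$. If $p_{\bar\nu}$ were smaller than $\bar p$, then $p_\nu$ would be in the $\Sigma_1$-hull of $\xi\cup\pi(p_{\bar\nu})$, contradicting its minimality.]

\smallskip
Suppose (c) fails. For $\alpha\in Z$ choose a $\Sigma_1$ formula which defines $\alpha$ in $\gA_{\nu_\alpha}$ from $p_{\nu_\alpha}$ and some $a\in{}^{\omega>}\alpha$. Choose also $b<\alpha$ above which both $(*)_1$ and the equality in (c) hold. By Fodor's lemma there are $\alpha<\alpha'$ in $Z$ with the same formula, the same $a$ and the same $b$. Now $(*)_2$ gives $\pi:\gA_{\nu_\alpha}\to\gA_{\nu_{\alpha'}}$. It fixes $\alpha$, since $\alpha<\nu_\alpha$. But it also fixes $a$ and preserves the defining formula, so $\pi(\alpha)=\alpha'$, a contradiction.
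\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\kappa=\cov$, and let $\cF_0$ of size $\kappa$ be as in Fact \ref{landver}. We must show $\gd\le\kappa$.

\smallskip\noindent$(*)_1$ $\kappa^{\aleph_1}=\kappa$.

[Why? Suppose $\cF_0$ is a union of $\le\lambda$ families of size $<\kappa$. Assign to them pairwise disjoint unbounded subsets of $\lambda$. On each of these sets choose a function agreeing unboundedly often with all members of the corresponding family. The union of these functions contradicts the choice of $\cF_0$. So $\cf\kappa>\lambda$, and we may apply the singular cardinals hypothesis.]

\smallskip\noindent$(*)_2$ There is $\cF\subseteq{}^\lambda\lambda$ of size $\kappa$ such that, whenever $\varphi(\xi)\in[\lambda]^{\le|\xi|+\aleph_0}$ for $\xi<\lambda$, some $g\in\cF$ satisfies $g(\xi)\notin\varphi(\xi)$ for all $\xi$.

[Why? Take increasing disjoint intervals $I_\xi$ of size $|\xi|+\aleph_0$, and identify ${}^{I_\xi}\lambda$ with $\lambda$. Given $\varphi$, there is $x$ which agrees somewhere on $I_\xi$ with each member of $\varphi(\xi)$. If $g\in\cF_0$ is eventually different from $x$, then $g\rest I_\xi\notin\varphi(\xi)$ for all large $\xi$. Let $\cF$ consist of the functions $\xi\mapsto g\rest I_\xi$, for $g\in\cF_0$, and their bounded modifications.]

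\smallskip
For $\alpha\in D$ fix an enumeration of ${}^\alpha\alpha$ in order type $\alpha^+$. For $g\in\cF$ let $E_g$ be the club of $\alpha\in D$ closed under $g$. Let $\hat g(\alpha)$ be the index of $g\rest\alpha$ if $\alpha\in E_g$, and $0$ for other $\alpha\in D$. So $\hat g\in\Pi:=\prod_{\alpha\in D}\alpha^+$.

\smallskip\noindent$(*)_3$ For every club $E$ and $h\in\Pi$ there is $g\in\cF$ with $\hat g>h$ on $E_g\setminus E$.

[Why? Let $\ell$ be as in \ref{tails}. For $\alpha\in D\setminus E$ list the members of ${}^\alpha\alpha$ of index $\le h(\alpha)$ as $\langle v^\alpha_\delta:\delta<\alpha\rangle$. Apply $(*)_2$ to
\[\varphi(\xi)=\{v^\alpha_\delta(\xi):\alpha\in D\setminus E,\ \ell(\alpha)\le\xi<\alpha,\ \delta\le\xi\}.\]
Then $g\rest\alpha\ne v^\alpha_\delta$ for all $\alpha\in D\setminus E$ and $\delta<\alpha$.]

\smallskip
To each sequence $\bar g=\langle g_i:i<\omega_1\rangle$ from $\cF$ we attach the following objects:
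\[E_{\bar g}=\bigcap_{i<\omega_1}E_{g_i},\qquad\eta_i=\sup_{k<i}\hat g_k,\qquad\eta=\sup_{i<\omega_1}\eta_i,\]
where the suprema are pointwise. Let $Z_{\bar g}$ be the set of $\alpha\in\acc(E_{\bar g})$ such that $\eta(\alpha)$ is suitable for $\alpha$ and $\chi_{\eta(\alpha)}(\xi)=\eta(\xi)$ for all large $\xi\in E_{\bar g}\cap\alpha$. By \ref{fine}(c), $Z_{\bar g}$ is not stationary. Fix a club $C_{\bar g}\subseteq\acc(E_{\bar g})$ disjoint from it.

\smallskip\noindent$(*)_4$ For every club $E$ there is $\bar g$ with $\acc(C_{\bar g})\subseteq E$.

This suffices. By $(*)_1$ there are only $\kappa$ sequences $\bar g$. If $E$ is the club of closure points of $f\in{}^\lambda\lambda$ and $\bar g$ is as in $(*)_4$, then $\ve\mapsto\min(\acc(C_{\bar g})\setminus(\ve+1))$ dominates $f$.

To prove $(*)_4$, let $\ell$ be as in \ref{tails} for $E$. We choose $h_i\in\Pi$ and $g_i\in\cF$ by induction on $i<\omega_1$. At stage $i$ the function $\eta_i$ is known, and we require:
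\begin{enumerate}
\item[(i)] for $\alpha\in D$ we have $h_i(\alpha)>\eta_i(\alpha)+\alpha$ and $L_{h_i(\alpha)}\prec L_{\alpha^+}$, and $L_{h_i(\alpha)}$ contains $D_0\cap\alpha$ and a member of $P_\alpha$ bounding $\eta_i\rest\alpha$;
\item[(ii)] for $\alpha\in\acc(D)\setminus E$ and $f\in P_\alpha\cap L_{\eta_i(\alpha)}$, we have $f(\xi)<h_i(\xi)$ for all large $\xi\in D\cap\alpha$;
\item[(iii)] $\hat g_i>h_i$ on $E_{g_i}\setminus E$.
\end{enumerate}
For (ii), list the relevant functions at $\alpha$ as $\langle f^\alpha_\delta:\delta<\alpha\rangle$. Then take $h_i(\xi)$ above all $f^\alpha_\delta(\xi)$ with $\delta<\xi$ and $\ell(\alpha)\le\xi<\alpha$; there are at most $\xi$ such ordinals. By \ref{cover} we can increase $h_i$ to get (i) as well. Then $(*)_3$ gives $g_i$.

Suppose that $\alpha\in\acc(E_{\bar g})\setminus E$ has cofinality $\omega$; we show $\alpha\in Z_{\bar g}$. By (i) and (iii), $\nu=\eta(\alpha)$ is the supremum of the strictly increasing sequence $\langle h_i(\alpha):i<\omega_1\rangle$. So $\nu$ is suitable for $\alpha$. As $E$ is closed, a final segment of $\alpha$ is disjoint from $E$. We compare $\chi_\nu$ and $\eta$ on $E_{\bar g}\cap\alpha$.
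\begin{itemize}
\item By (ii) and (iii), each $f\in P_\alpha\cap L_\nu$ is eventually below $\eta$. Apply this to the $\omega_1$-sequence of \ref{fine}(b). Since $\cf\alpha=\omega$, one threshold serves uncountably many of its terms. So $\chi_\nu\le\eta$ on a final segment.
\item By (i) and \ref{fine}(a), each $\eta_i$ is eventually below $\chi_\nu$. Again one threshold serves uncountably many $i$. So $\eta\le\chi_\nu$ on a final segment.
\end{itemize}
Thus $\alpha\in Z_{\bar g}$. It follows that every point of $C_{\bar g}$ of cofinality $\omega$ belongs to $E$. Each point of $\acc(C_{\bar g})$ is such a point or a limit of such points. This proves $(*)_4$, and the theorem.
\end{proof}

\begin{discussion}
Two questions remain.

(1) What is the exact consistency strength of $\cov<\gd$ at an inaccessible? In particular, is it that of a weakly compact cardinal? The proof of Theorem \ref{C} uses the club of singular cardinals in each of the three claims, so it does not extend as it stands.

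(2) Is $\lambda^+<\cov<\gb$ consistent? The forcing of \S2 makes $\gb=\lambda^+$. In \S3 the value $\cov=\lambda^+$ is imposed by the cofinality of $\prod_{\alpha<\lambda}\alpha^+/U$, which is $\lambda^+$ for every normal measure $U$.
\end{discussion}

\end{document}
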